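\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Viscous heat-conducting gas on the line:\\
attainability of contact waves of arbitrary strength\\
from arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the one-dimensional Navier-Stokes flow of a heat-conducting ideal gas whose states at $x=\pm\infty$ have the same velocity and pressure but different temperatures. The flow is expected to approach a self-similar profile, the viscous contact wave. This has been established when the difference of the temperatures is small, with a threshold depending on the size of the initial disturbance. We remove all smallness conditions. For every pair of temperatures, every adiabatic exponent and every $H^1$ disturbance with positive density and temperature, the solution exists globally and converges uniformly to the wave. The proof lets the relative entropy grow in time, and finds a late instant $t$ at which it is small compared with $\sqrt t$.
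\end{abstract}

\section{Introduction and results}
Let us consider a viscous, heat-conducting, ideal polytropic gas which fills the line. In the Lagrangian mass coordinate its specific volume $v>0$, velocity $u$ and temperature $\theta>0$ obey
\begin{equation}\label{NS}
\begin{split}
&v_t=u_x,\qquad u_t=\sigma_x,\qquad c\,\theta_t=q_x+\sigma u_x,\\
&\sigma=\frac{u_x}{v}-p,\qquad p=\frac\theta v,\qquad q=\frac{\kappa\theta_x}{v}.
\end{split}
\end{equation}
Here $\kappa>0$ and $c=1/(\gamma-1)$, where $\gamma>1$ is the adiabatic exponent, and we put $c_p=c+1$. We suppose that the states at $x=\pm\infty$ form a contact discontinuity of the Euler system, that is, they share their velocity and their pressure. A Galilean transformation and a change of units make this velocity zero, and make this pressure, the viscosity and the gas constant equal to one. No generality is thus lost in \eqref{NS}, nor in taking the end states to be $(\theta_\pm,0,\theta_\pm)$.

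Heat conduction smears out the discontinuity. If the pressure were exactly constant, both $v$ and $\theta$ would be described by
\begin{equation}\label{wave}
c_p\Theta_t=\kappa(\log\Theta)_{xx},\qquad \Theta(x,t)=\bar\Theta(x/\sqrt t),\qquad \bar\Theta(\pm\infty)=\theta_\pm .
\end{equation}
For all $\theta_\pm>0$ this problem has a unique smooth monotone profile $\bar\Theta$, see van Duyn and Peletier \cite{DP}. It is called the viscous contact wave, and $|\theta_+-\theta_-|$ is its strength. The question is whether the wave is attained as $t\to\infty$ by every flow whose initial data satisfy
\begin{equation}\label{IC}
(v_0-\bar\Theta,\,u_0,\,\theta_0-\bar\Theta)\in H^1(\R),\qquad \inf v_0>0,\qquad\inf\theta_0>0.
\end{equation}

When $\theta_-=\theta_+$ the answer is known. Global solutions go back to Kazhikhov and Shelukhin \cite{KS} and Kazhikhov \cite{K}, uniform bounds of $v$ to Jiang \cite{J}, and the convergence to Li and Liang \cite{LL}. All of this rests on the fact that the entropy relative to a constant state does not increase, which fails when $\theta_-\ne\theta_+$. After the work of Liu and Xin \cite{LX} on artificial viscosity, stability of weak contact waves under small disturbances was proved by Huang, Matsumura and Shi \cite{HMS} for a free boundary problem. The Cauchy problem was treated by Huang, Matsumura and Xin \cite{HMX}, Huang, Xin and Yang \cite{HXY}, and Huang, Li and Matsumura \cite{HLM}. Large disturbances were admitted by Hong \cite{Ho} for $\gamma$ close to one, and by Huang and Wang \cite{HW} for every $\gamma$ provided that the strength is small in terms of the data. Very recently, Wang and Zhang \cite{WZ} extended the latter result to temperature-dependent coefficients, and Li and Liu \cite{LiLiu} found the optimal rate for large integrable disturbances. In both papers the wave is still required to be weak. For strong waves in a free boundary problem on the half-line, see Zheng \cite{Z}.

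The aim of the present paper is to answer the question without any restriction. The result reads as follows.

\begin{theorem}\label{main}
Let $\gamma>1$, $\kappa>0$ and $\theta_\pm>0$ be arbitrary. For all data satisfying \eqref{IC}, problem \eqref{NS} has a unique global solution. The functions $v$ and $\theta$ lie between two positive constants on $\R\times[0,\infty)$, and
\[
\sup_{t\ge1}\|(v-\Theta,u,\theta-\Theta)(t)\|_{H^1(\R)}<\infty,\qquad
\lim_{t\to\infty}\|(v-\Theta,u,\theta-\Theta)(t)\|_{L^\infty(\R)}=0 .
\]
\end{theorem}

The wave is often written with $1+t$ in place of $t$, and with the velocity $U=\kappa(\log\Theta)_x/c_p$. Neither affects the statement. No rate of convergence is claimed.

We stress that the data, the strength and the initial width of the wave are not tied to each other. One might try to create a small parameter by comparing the flow with a wave of large width $L$. For given data, however, the relative entropy is then of order $L$, with a factor which is large if the wave is strong. A stability theorem for wide waves therefore does not yield Theorem \ref{main}, even if it admits large disturbances. The obstacle has a physical meaning. Up to time $t$, the heat flowing between the two ends releases free energy of order $\sqrt t$. One has to exclude that it feeds sound waves of large amplitude.

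Our strategy is taken from Hishida and Maremonti \cite{HM}, who studied incompressible flow past a body in three dimensions. They subtract an auxiliary flow of infinite energy and allow the energy of the remainder $w$ to grow. Since $\|w\|_3^4\le C\|w\|_2^2\|\nabla w\|_2^2$, a growth $o(\sqrt t)$ of energy and dissipation provides a late instant at which $w$ is small in the critical norm, and a perturbation theory is restarted there. On the line we have $\|w\|_\infty^4\le\|w\|_2^2\|w_x\|_2^2$, so the threshold is again $\sqrt t$. Accordingly, we prove three things about the relative entropy $E$.
\begin{enumerate}
\item[(i)] It is $O(\sqrt t)$. Here we compare with a wave whose width is adapted to the final time, as in the logarithmic energy estimate of Gallay and Maekawa \cite{GM}.
\item[(ii)] It stays bounded after any instant $t_0$ at which $E(t_0)/\sqrt{t_0}$ is small and the gas is not too cold.
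\item[(iii)] Such an instant exists.
\end{enumerate}
No uniform pointwise bound of $v$ or $\theta$ is available in any of these steps. The substitute is an estimate of the entropy flux in cold regions (Lemma \ref{cold}). It is obtained from an interaction functional in the spirit of Bony \cite{Bo}. Step (iii) is a singular limit with fast sound waves. Their local decay is familiar from low Mach number limits \cite{MS}, \cite{Al}, but here their amplitude is of order one. We show that no nonlinear sound wave can be trapped by the limiting entropy profile.

The paper is arranged as follows. Section \ref{pre} introduces the relative entropy, and section \ref{aux} contains two auxiliary estimates. Steps (i) and (ii) occupy sections \ref{glob} and \ref{small}. The singular limit is studied in section \ref{lim}. In the last section we select $t_0$ and conclude the proof.

\section{Preliminaries}\label{pre}
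By reflection we may assume $\theta_-\ge\theta_+$, so that $\Theta_x\le0$. We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\int$ for the integral in $x$, and $\iint$ for the integral over $\R$ times the time interval at hand. Positive constants $a,C$ depend on $\gamma,\kappa,\theta_\pm$. In sections \ref{glob}, \ref{lim} and \ref{fin} they may also depend on the solution. The symbol $\asymp$ denotes comparability up to constants.

By a solution on $[t_0,T]$ we mean one for which
\[
(v-\bar\Theta,u,\theta-\bar\Theta)\in C([t_0,T];H^1),\qquad (u_x,\theta_x)\in L^2(t_0,T;H^1),
\]
and $v,\theta$ have positive lower bounds. As is well known, such a solution exists and is unique on an interval whose length depends only on the $H^1$ norm and the lower bounds of the data, see \cite{AKM}, \cite{HW}. The system is autonomous, so we may place the initial time at any $t_0\ge1$ and compare the solution with $\Theta(\cdot,t)$ for $t\geq t_0$.

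Put $Z=\log\Theta$. By \eqref{wave}, $(\log\bar\Theta)'(\xi)$ is a multiple of $\exp(-\frac{c_p}{2\kappa}\int_0^\xi y\bar\Theta(y)dy)$. Hence there is $a_0>0$ with
\begin{equation}\label{gauss}
|\partial_x^k\partial_t^l\Theta|\le Ct^{1-k/2-l}\omega\quad(1\le k+l\le3),\qquad \omega:=t^{-1}e^{-a_0x^2/t}.
\end{equation}
With $z=\log\theta$ and $\lambda=\log v$, the entropy $s=\lambda+cz$ satisfies
\begin{equation}\label{ent}
s_t=j_x+d_0,\qquad j=\frac{\kappa z_x}{v},\qquad d_0=\frac{\kappa z_x^2}{v}+\frac{u_x^2}{v\theta}.
\end{equation}
Let $\Phi(y)=y-1-\log y$ and
\begin{gather*}
\phi=v-\Theta,\quad \zeta=z-Z,\quad \ell=\log p,\quad r=\Theta(s-c_pZ)=\Theta(c_p\zeta-\ell),\\
\eta=\tfrac12u^2+\Theta\Phi(v/\Theta)+c\,\Theta\Phi(\theta/\Theta)=\tfrac12u^2+v+c\theta-c_p\Theta-r,\\
\cR=\eta+\Phi(p).
\end{gather*}
We have $v+\theta\le C(1+\eta)$ and $|p-1|\le C(\Phi(p)^{1/2}+\Phi(p))$. Each of $f=u,\phi,\zeta,\ell,r$ obeys $|f|\le C(\eta^{1/2}+\eta)$.

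Fix an even mollifier $\rho\ge0$ supported in $[-1,1]$, and put $\rho_h=h^{-1}\rho(\cdot/h)$ and $f_h=\rho_h*f$. Let $K_h(x)=1_{x>0}-\int_{-\infty}^x\rho_h$, so that $|K_h|\le1_{[-h,h]}$ and $(K_h*f)_x=f-f_h$. If $|f|\le C(\eta^{1/2}+\eta)$ and $\int\eta\le M\le h$, Young's inequality gives
\begin{equation}\label{young}
\|g\|\le C\sqrt M,\qquad\|g\|_\infty\le C\sqrt{M/h}\qquad\mbox{for $g=f_h$ and $g=h^{-1}K_h*f$}.
\end{equation}

Given $\theta_*\in(0,\theta_+/4]$, we call $\{\theta<\theta_*\}$ the cold set and put
\[
G=(1-\theta/\theta_*)_+^4,\qquad \Lambda=\log(\theta_+/\theta_*).
\]
Constants depending on $\theta_*$ are written $C_*$, until $\theta_*$ has been fixed. Define $d=d_0$ on the cold set, and $d=\kappa\zeta_x^2/v+u_x^2/(v\theta)$ elsewhere. Then
\begin{equation}\label{elem}
\frac{|u_x|}v\le\sqrt{pd},\quad \frac{(1-G)^2}{v}\le C_*p,\quad d_0\le2d+C_*Z_x^2p,\quad d\le 2d_0+C_*Z_x^2p,
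\end{equation}
and the first inequality holds with $d_0$ as well. Finally, we set
\[
E=\int\eta,\qquad D=\int d,\qquad \cE(T)=\sup_{[t_0,T]}E+\int_{t_0}^TD\,dt,\qquad \cS(T)=\int_{t_0}^T\!\!\int\omega\cR .
\]

\begin{lemma}\label{calm}
There is $a_1>0$ such that $E(t)D(t)\le a_1$ implies $\|\zeta(t)\|_\infty\le\log2$. Such a time $t$ will be called calm.
\end{lemma}
\begin{proof}
If $\|\zeta\|_\infty>\log 2$, there is an interval on which $|\zeta|$ passes from $\frac12\log2$ to $\log 2$ and stays between these values. There $\theta>\theta_*$ and $v\le C\eta$. Hence $|\zeta_x|\le C\sqrt{\eta d}$ on this interval, and $1\le CED$.
\end{proof}

\begin{lemma}\label{energy}
We have
\begin{equation}\label{req}
r_t=(\kappa\zeta_x+\kappa Z_x\ell+N_1)_x-\Theta_t\ell+N_0,
\end{equation}
where $N_1=\Theta j-\kappa z_x+\kappa Z_x\log(v/\Theta)$ and $N_0=\Theta d_0-\Theta_xj-\kappa Z_x\zeta_x$ satisfy
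\begin{equation}\label{N}
|N_1|\le N,\quad |N_0-\Theta d|\le|Z_x|N,\quad N:=CG|j|+C_*\big(\sqrt{d\cR}+|Z_x|\cR\big).
\end{equation}
Moreover, with $C_0\ge1$ independent of $\theta_*$,
\begin{equation}\label{EI}
\cE(T)\le C_0\Big(1+E(t_0)+t_0^{-1/2}\iint G|j|\Big)+C_*\cS(T).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{wave} and \eqref{ent},
\[
r_t=\kappa Z_{xx}\zeta-\Theta_t\ell+\Theta(j_x+d_0)-\kappa Z_{xx},
\]
which is \eqref{req}. Outside the cold set,
\[
N_1=\kappa\zeta_x(\Theta/v-1)+\kappa Z_x\Phi(\Theta/v),\qquad N_0-\Theta d=\kappa Z_x\zeta_x(\Theta/v-1),
\]
and $\Theta\Phi(\Theta/v)\le\phi^2/v\le C_*\cR$ because $1/v\le p/\theta_*$. On the cold set we use $1+v+p+|\lambda|\le C\cR$, $|z_x|\le C\sqrt{vd}$ and $(1-G)|j|\le C_*\sqrt{pd}$. This gives \eqref{N}.

Since $(\frac12u^2+v+c\theta)_t=(u\sigma+u+q)_x$, we have $E'=\int(\Theta_t\ell-N_0)$. Now $\ell=u_x/v-(\sigma+1)-\Phi(p)$, and $\Theta_t=U_x$ with $U=\kappa Z_x/c_p$. Thus
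\[
\int\Theta_t\ell=\frac d{dt}\int Uu-\int U_tu+\int\Theta_t\Big(\frac{u_x}v-\Phi(p)\Big).
\]
As $\|U\|+t\|U_t\|\le Ct^{-1/4}$, the first two terms contribute at most $C\sqrt{\cE}$ after integration in time. The last integrand is bounded by $\frac14\Theta d+C\Theta_t^2+C\omega\cR$, and $\iint\Theta_t^2\le C$. Together with \eqref{N} this proves \eqref{EI}.
\end{proof}

We will use twice the parabolic scaling $(v,u,\theta)(Lx,L^2t)$. With $\nu=1/L$ the rescaled functions satisfy
\begin{equation}\label{scaled}
\nu v_t=u_x,\qquad \nu u_t+p_x=\nu(u_x/v)_x .
\end{equation}
All the quantities above are then defined by the same formulas in the new variables. The wave $\Theta$, the relations \eqref{gauss}--\eqref{N} and Lemma \ref{calm} are unchanged. The integrals $E$, $\iint d$, $\cS$ are divided by $L$, while $\iint G|j|$ is divided by $L^2$ and $\iint\cR$ by $L^3$.

\section{Auxiliary estimates}\label{aux}
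The dissipation controls $j$ only where $1/v$ is under control, and this is lost in cold regions. We begin with the estimate which repairs this.

\begin{lemma}\label{cold}
Suppose that $\theta(\cdot,t_0)\ge\theta_*$, that $E\le M$ on $[t_0,T]$, and that the integral of $d_0$ over the cold part of $\R\times[t_0,T]$ is at most $M$. Then
\[
\iint G|j|\le CM^2/\Lambda
\]
with $C$ independent of $\theta_*$ and $T$.
\end{lemma}
\begin{proof}
At each time the measure of the cold set is at most $m:=CM/\Lambda$. Put
\[
\alpha=\sqrt{\frac G\theta}\Big(\frac{|z_x|}{\sqrt v}+\frac{|\sigma|}{\sqrt p}\Big),\qquad
\beta=\Big(\frac{|z_x|}{\sqrt v}+\frac{|u_x|}{\sqrt{v\theta}}\Big)1_{\theta<\theta_*},
\]
so that $\iint\beta^2\le CM$ and
\begin{equation}\label{ab}
\alpha\beta=\sqrt G\Big(\frac{|\sigma u_x|}{\theta^{3/2}}+\frac{|\sigma z_x|}{\theta}+\frac{|z_xu_x|}{v\theta}+\frac{z_x^2}{v\theta^{1/2}}\Big).
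\end{equation}
Since $1/v=p/\theta\le(|\sigma|+|u_x|/v)/\theta$, we have $G|j|\le\kappa\alpha\beta$. It therefore suffices to prove $\iint\alpha^2\le Cm^2M$.

Let $B(\theta)=\int_\theta^\infty G(y)y^{-2}dy$. Then $B''\ge2G/\theta^3$ and $G^2/\theta\le CB$. We multiply the equation for $\theta$ by $B'$ and use $\sigma u_x/\theta=\sigma+\sigma^2/p$ to obtain
\begin{equation}\label{B}
c\frac d{dt}\int B+a\int\alpha^2\le-\int\frac{G\sigma}\theta .
\end{equation}

The right-hand side will be written as a time derivative plus a remainder. A tilde indicates the value at a second point $\tilde x$. Define
\begin{gather*}
F(w,\theta,\tilde\theta)=\frac{\Gamma}{\sqrt{\theta+\tilde\theta}}\arctan\frac{w}{\sqrt{\theta+\tilde\theta}},\qquad \Gamma=\frac{G\tilde G}{G+\tilde G},\\
Q(t)=\frac12\int_{\R^2}\sgn(x-\tilde x)F(u-\tilde u,\theta,\tilde\theta)\,dx\,d\tilde x,
\end{gather*}
where $\Gamma=0$ if $G\tilde G=0$. We have $\Gamma\le G$, $|\Gamma_\theta|\le|G'|$ and $|\Gamma_{\theta\theta}|\le|G''|+2G'^2/G$. Thus $\theta^l|\partial_\theta^l\Gamma|\le C\sqrt G$ for $l\le2$, and
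\begin{equation}\label{F}
|F|\le CG\theta^{-1/2},\qquad|\partial_w^k\partial_\theta^lF|\le C\sqrt G\,\theta^{-(k+1)/2-l}\quad(k+l\le2).
\end{equation}
Furthermore $F=0$ unless both points are cold. In particular $Q(t_0)=0$ and $|Q|\le Cm^{3/2}(\int B)^{1/2}$.

The integrand of $Q$ is symmetric in the two points, whence
\[
Q'=\int_{\R^2}\sgn(x-\tilde x)\big\{F_w\sigma_x+c^{-1}F_\theta(q_x+\sigma u_x)\big\}dx\,d\tilde x .
\]
We integrate by parts in $x$. On the diagonal $F_w=G/(4\theta)$ and $F_\theta=0$. Therefore
\[
\begin{split}
Q'+\frac12\int\frac{G\sigma}\theta=\int_{\R^2}\sgn(x-\tilde x)\big\{&c^{-1}F_\theta\sigma u_x-\sigma(F_{ww}u_x+F_{w\theta}\theta_x)\\
&-c^{-1}q(F_{w\theta}u_x+F_{\theta\theta}\theta_x)\big\}dx\,d\tilde x .
\end{split}
\]
By \eqref{ab} and \eqref{F} the right-hand side is at most $Cm\int\alpha\beta$ in absolute value. Inserting this in \eqref{B} and integrating, we find
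\[
c\int B(T)+a\iint\alpha^2\le Cm^{3/2}\Big(\int B(T)\Big)^{1/2}+Cm\Big(M\iint\alpha^2\Big)^{1/2}.
\]
Hence $\iint\alpha^2\le C(m^3+m^2M)\le Cm^2M$.
\end{proof}

We next estimate the pressure by testing the momentum equation with a primitive of $\phi$, a device common in the theory of compressible flows \cite{Li}. Let $w=w(x)$ be a weight and $\Psi=K_h*\phi$. We have
\[
\Psi_t=u-u_h-K_h*\Theta_t,\qquad u_x\phi/v=(\Theta\Phi(v/\Theta))_t+\Theta_t\log(v/\Theta).
\]
Multiplying $u_t=\sigma_x$ by $w\Psi$, we thus get
\begin{equation}\label{vir}
\begin{split}
\int w(1-p)\phi={}&-\frac d{dt}\int w\{u\Psi+\Theta\Phi(v/\Theta)\}\\
&+\int\Big(1-p+\frac{u_x}v\Big)(w\phi_h-w_x\Psi)\\
&+\int w\big\{u(u-u_h)-u\,K_h*\Theta_t-\Theta_t\log(v/\Theta)\big\}.
\end{split}
\end{equation}

\begin{lemma}\label{press}
There is $C_1\ge1$ with the following property. Let $\cE(T)\le M$, $M\ge1$, $h\ge C_1M$, $0<w\le1$ and $|w_x|\le2w/h$. Then, for every interval $I\subset[t_0,T]$,
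\begin{equation}\label{p1}
\begin{split}
\int_I\!\int w\cR\le{}& C\int_I\!\int w\big\{u^2+\Phi(\theta/\Theta)+\phi_h^2+h^{-2}(K_h*\phi)^2\big\}\\
&+C\big(hM+\sqrt{hM|I|}\big).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{p2}
\int_I\!\int\cR\le CM(M+|I|).
\end{equation}
\end{lemma}
\begin{proof}
We integrate \eqref{vir} over $I$ and use the identity
\[
(1-p)\phi=\Theta\{\Phi(v/\Theta)+\Phi(p)-\Phi(\theta/\Theta)\}.
\]
By \eqref{young} the boundary terms are $O(hM)$, and $g=|\phi_h|+2|\Psi|/h$ is uniformly small if $C_1$ is large. So
\[
\Big|1-p+\frac{u_x}v\Big|g\le C\big(\Phi(p)^{1/2}+\Phi(p)+d^{1/2}+d\big)g\le\frac{\theta_+}2\Phi(p)+C(g^2+d).
\]
Since $w$ varies by a bounded factor over a distance $h$, we have $\int w|uu_h|\le C\int wu^2$. By \eqref{gauss} the two terms containing $\Theta_t$ are at most $C\sqrt{hM/t}$, and $\int_It^{-1/2}dt\le2\sqrt{|I|}$. This proves \eqref{p1}. The choice $w=1$, $h=C_1M$ and \eqref{young} give \eqref{p2}.
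\end{proof}

\section{Global solution}\label{glob}
We first show that a bound of $\cE$ is all that is needed. This part adapts the known theory \cite{KS}, \cite{J}, \cite{LL}, \cite{HW}.

\begin{proposition}\label{point}
Let a solution on $[t_0,T)$ satisfy $\sup_{t<T}\cE(t)<\infty$. If $T<\infty$, it can be continued beyond $T$. If $T=\infty$, then $v$ and $\theta$ lie between positive constants, and $(v-\Theta,u,\theta-\Theta)$ is bounded in $H^1$ and tends to zero in $L^\infty$.
\end{proposition}
\begin{proof}
On every unit interval $J$ the integrals of $u^2,|\lambda|,|z|$ are bounded, and $\int_Jv\asymp\int_J\theta\asymp1$ by Jensen's inequality. For $x\in J$,
\[
\sigma(x,t)=\partial_t\int_J\Big(\lambda(y,t)+\int_y^xu\Big)dy-\int_Jp .
\]
Put $g(t)=\exp\int_{t_0}^t\int_Jp$. Solving $v_t=\sigma v+\theta$, we obtain
\begin{equation}\label{rep}
g(t)v(x,t)\asymp1+\int_{t_0}^tg(\tau)\theta(x,\tau)d\tau .
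\end{equation}
Integration over $J$ gives $g\asymp1+\int_{t_0}^tg$. Hence $ae^{-C(t-\tau)}\le g(\tau)/g(t)\le1$ for $\tau\le t$.

On $\{\theta>2\Theta\}$ we have $|(e^{\zeta/2})_x|\le C\sqrt{\eta vd}$, so that $\|\theta\|_\infty\le C(1+D\|v\|_\infty)$. By \eqref{rep},
\[
\|v(t)\|_\infty\le C+C\int_{t_0}^tD\|v\|_\infty d\tau,
\]
and thus $v\le C$. The times which are not calm form a set of finite measure, and $\theta\ge a$ at calm times. Therefore \eqref{rep} also gives $v\ge a$.

It follows that $\|p-1\|^2\le C\|\theta\|_\infty\le C(1+D)$. Let $f=\sigma+1$ and $k=1+D+\|f\|^2$, so that $\|u_x\|^2\le Ck$. The identity
\[
\frac12\frac d{dt}\|u\|^2+\int\frac{u_x^2}v=\int(p-1)u_x
\]
shows that the integral of $k$ over time intervals of length at most one is bounded. From \eqref{NS} we derive
\[
vf_t=f_{xx}-q_x/c-\gamma\sigma u_x,\qquad (vq)_t=(\kappa/c)(q_x+\sigma u_x)_x .
\]
Testing with $f$ and $q$, and using $\|f\|_\infty^2\le\|f\|\|f_x\|$ and its analogue for $q$, we get
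\[
\begin{split}
\frac d{dt}\|\sqrt vf\|^2+\|f_x\|^2&\le C\|q\|^2+Ck(1+\|f\|^2),\\
\frac d{dt}\|\sqrt vq\|^2&\le C\|u_x\|^2(1+\|f\|\|f_x\|)+Ck\|q\|^2 .
\end{split}
\]
Let $y=1+\|\sqrt vf\|^4+\|\sqrt vq\|^2$. Since $\|\theta\|_\infty\le C(1+\|q\|)$, we also have $\|u_x\|^2\le Cy$, and the two inequalities yield $y'\le Cky$. On the other hand $\|q\|^2\le C\|\theta\|_\infty^2(1+D)$, so $y\le Ck^3$. Each unit interval thus contains a time at which $y\le C$, and Gronwall's inequality shows that $y$ is bounded. So are $\theta$ and the $H^1$ norm of $(u,\theta-\Theta)$.

As $c\theta_t\ge q_x-\theta^2/(4v)\geq q_x-C\theta$, the maximum principle gives $\theta\ge ae^{-C(t-t_0)}$. The function $\xi=u-\lambda_x$ solves
\begin{equation}\label{xi}
\xi_t+p\xi=pu-q/\kappa,
\end{equation}
which bounds $\|v_x\|$ on finite intervals. This proves the assertion for $T<\infty$.

Let $T=\infty$. The time derivative of $(u,\theta-\Theta)$ is bounded in $H^{-1}$, so this pair is uniformly continuous in $t$ with values in $L^\infty$. At calm times $\|(u,\zeta)\|_\infty^4\le CD$, and $D$ is integrable. Hence $(u,\theta-\Theta)\to0$ in $L^\infty$. In particular $\theta\ge a$ and $p\ge a$ for all times, and \eqref{xi} bounds $\|v_x\|$ uniformly.

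Since $\|v_t\|$ is bounded as well, $p$ is uniformly continuous in $(x,t)$. Let $p_\infty$ be a locally uniform limit of $p(x_n+\cdot,t_n+\cdot)$ with $t_n\to\infty$. The momentum equation gives $\partial_xp_\infty=0$, while $p_\infty-1\in L^2(\R)$. Thus $p_\infty=1$. We conclude that $p\to1$, and so $v-\Theta\to0$, uniformly.
\end{proof}

\begin{proposition}\label{growth}
The solution with data \eqref{IC} is global. There are $\theta_*\le\inf\theta_0$ and $\delta,C_2,L_0>0$ such that, for $L\ge L_0$ and the initial time placed at $t_0=L^2$,
\[
\cE(L^2+2\delta L^2)\le C_2L .
\]
\end{proposition}
\begin{proof}
Since $\|\bar\Theta(\cdot/L)-\bar\Theta\|^2\le CL$, there is $b>0$ such that $E(t_0)\le bL$ for $L\ge1$. Set $C_2=2C_0(b+2)$. As long as $\cE(T)\le C_2L$ and $T\le L^2+2\delta L^2$, we deduce from \eqref{EI}, Lemma \ref{cold}, \eqref{p2} and $\omega\le L^{-2}$ that
\[
\cE(T)\le C_0(1+bL+CC_2^2L/\Lambda)+C_*(C_2^2+\delta C_2L).
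\]
We fix $\theta_*\le\inf\theta_0$ so small that $CC_2^2/\Lambda\le1$. The first term is then at most $C_2L/2$. We next choose $\delta$ and $L_0$ such that the second is at most $C_2L/4$. By continuity and Proposition \ref{point}, the solution exists and satisfies the bound on the whole interval. As $L$ is arbitrary, it is global.
\end{proof}

\section{Solutions with small entropy}\label{small}
In this section we fix $\theta_*=\theta_+/4$. For weak waves the term $\cS$ is absorbed by means of the heat kernel inequality of \cite{HLM} and the smallness of the strength. For strong waves we need the following estimate, in which the small factor is $M/\sqrt{t_0}$.

\begin{lemma}\label{local}
Suppose $\theta(\cdot,t_0)\ge\theta_*$ and $\cE(T)+\cS(T)\le M$, where $1\le M\le\sqrt{t_0}/C_1$. Then
\[
\cS(T)\le CE(t_0)+CM(M/\sqrt{t_0})^{1/40}.
\]
\end{lemma}
\begin{proof}
Let $L=2^n\sqrt{t_0}$, $n\ge1$. We pass to the variables of \eqref{scaled} on the time interval $I=[\tau_0,\min\{1,T/L^2\}]$, where $\tau_0=t_0/L^2$, and put
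\[
\varepsilon=M/L\ge\nu,\qquad h=\varepsilon^{1/4},\qquad w=1/\cosh x .
\]
Mixed norms $L^pX$ refer to $I$. Lemma \ref{cold} gives $\iint G|j|\le C\varepsilon^2$. We also have $|Z_x|\le C/\varepsilon$ and $|Z_x|\le1+C\omega$. By \eqref{N} and \eqref{p2},
\begin{equation}\label{eps}
\sup_IE+\iint\big\{d+(1+\omega)\cR+|N_0|+|N_1|\big\}\le C\varepsilon .
\end{equation}

{\it Step 1: short scales.} The times which are not calm have measure at most $C\varepsilon^2$. At a calm time, for $f=u,\zeta$ and $0<b\le h$,
\[
|f(x+b)-f(x)|^2\le C\int_x^{x+b}v\int_x^{x+b}d\le Ch\int_x^{x+b}d .
\]
Thus $\mu(t)=\sup_{|b|\le h}\|u(\cdot+b)-u\|$ satisfies $\mu^2\le C\varepsilon$ and $\int_I\mu^2\le Ch^2\varepsilon$. Likewise,
\begin{equation}\label{high}
\iint w^2\{u^2+\Phi(\theta/\Theta)\}\le C\iint w^2(u_h^2+\zeta_h^2)+Ch^2\varepsilon .
\end{equation}

{\it Step 2: sound waves.} Let
\[
Y=(r/c_p-\phi)/\Theta=\ell/\gamma-\Phi(v/\Theta).
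\]
Then $p-1=\gamma Y+O(\cR)$. By \eqref{scaled} and \eqref{ent},
\[
\nu u_t+\gamma Y_x=\partial_xg_1,\qquad \nu Y_t+\frac{u_x}\Theta=\nu\Big(\frac{j_x+d_0}{c_p}+\frac{Z_t\phi}\Theta\Big),
\]
where $|g_1|\le C(\cR+d+\nu\sqrt d)$. By \eqref{elem} and \eqref{eps}, $d_0$ and $Z_t\phi$ are bounded in $L^1(\R\times I)$, and $j$ is bounded in $(L^1+L^2)(\R\times I)$. After mollification both right-hand sides are therefore $O(h^{-3/2}\varepsilon)$ in $L^1L^2$.

An integration by parts in
\[
\Big(\frac{u_x}\Theta\Big)_h-\frac{\partial_xu_h}\Theta=\int\rho_h(x-y)\Big(\frac1{\Theta(y)}-\frac1{\Theta(x)}\Big)\partial_y\{u(y)-u(x)\}dy
\]
bounds the $L^2$ norm of this function by $Ct^{-1/2}\mu$. Moreover $\int_It^{-1/2}\mu\le C(\int_I\mu^4)^{1/4}\le C\sqrt{h\varepsilon}$. Consequently
\[
\|\nu\partial_tu_h+\gamma\partial_xY_h\|_{L^1L^2}+\|\nu\partial_tY_h+\Theta^{-1}\partial_xu_h\|_{L^1L^2}\le C\varepsilon^{5/8}.
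\]
We use a Morawetz multiplier with $\psi=1+\tanh x$. In view of \eqref{young},
\[
\iint\big\{\gamma\psi_xY_h^2+(\psi/\Theta)_xu_h^2\big\}\le 4\nu\sup_I\Big|\int\psi u_hY_h\Big|+C\varepsilon^{9/8}\le C\varepsilon^{9/8}.
\]
Here $\psi_x=w^2$, and $(\psi/\Theta)_x\ge w^2/\Theta$ because $\Theta_x\le0$. Split $\ell=\ell^1+\ell^2$ with $\ell^1=\ell1_{|\ell|\le1}$. Then $|\ell^1|^2+|\ell^2|\le C\eta$. Since $\|\eta_h\|^2\le C\varepsilon^2/h$, we obtain
\begin{equation}\label{sound}
\iint w^2\big\{u_h^2+Y_h^2+|\ell_h|^2+|(\ell^1)_h|^2\big\}\le C\varepsilon^{9/8}.
\end{equation}

{\it Step 3: diffusion wave.} If $|f|\le C(\eta^{1/2}+\eta)$, then
\begin{equation}\label{comm}
\|(\Theta^{\pm1}f)_h-\Theta^{\pm1}f_h\|_{L^2L^2}^2\le C\varepsilon\int_I\min\{1,h^2/t\}dt\le Ch\varepsilon .
\end{equation}
Hence $c_p\zeta_h=r_h/\Theta+g_2$ with $\|wg_2\|_{L^2L^2}^2\le C\varepsilon^{9/8}$. By \eqref{req}, $W=wr_h$ solves
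\[
W_t=\frac\kappa{c_p}w\Big(\frac{r_h}\Theta+g_2\Big)_{xx}+g_3,\qquad g_3=w\big\{(\kappa Z_x\ell+N_1)_x-\Theta_t\ell+N_0\big\}_h .
\]
By \eqref{eps}, the terms of $g_3$ containing $\ell^2$, $N_0$, $N_1$ are $O(h^{-1/2}\varepsilon)$ in $L^1H^{-1}$. The $H^{-1}$ norm of the terms containing $\ell^1$ is at most
\[
C(\|Z_x\ell^1\|+\|\Theta_t\ell^1\|_{L^1})\le Ct^{-3/4}\sqrt\varepsilon .
\]
Commuting $Z_x$ and $\Theta_t$ with the mollifier, we see that it is also at most
\[
Ct^{-1}\|w(\ell^1)_h\|+Cht^{-3/2}\sqrt\varepsilon .
\]
We use the first bound for $t\le\varepsilon^{1/20}$, and the second, with \eqref{sound}, for the other $t$. This gives $\|g_3\|_{L^1H^{-1}}\le C\varepsilon^{41/80}$.

Now test the equation with $\varphi=(1-\partial_x^2)^{-1}W$. As $\varphi_{xx}=\varphi-W$ and $|w_x|+|w_{xx}|\le Cw$,
\[
\frac d{dt}\|W\|_{H^{-1}}^2+a\|W\|^2\le C\|W\|_{H^{-1}}^2+C\|wg_2\|^2+2\|g_3\|_{H^{-1}}\|W\|_{H^{-1}} .
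\]
Therefore
\[
\iint w^2r_h^2\le CA_L,\qquad A_L:=\|wr_h(\tau_0)\|_{H^{-1}}^2+\varepsilon^{41/40}.
\]

{\it Step 4: summation.} Since $\phi=r/c_p-\Theta Y$, it follows from \eqref{high}--\eqref{comm} that
\[
\iint w^2\{u^2+\Phi(\theta/\Theta)+\phi_h^2\}\le CA_L .
\]
For $k=\rho$ and $k=K_1$ we have $\|k-k*\rho_h\|_{L^1}\le Ch$ and $\|k-k*\rho_h\|\le C$. So
\[
\|w(k*\phi)\|\le C(\|w\phi_h\|+h\sqrt\varepsilon+\varepsilon).
\]
We apply \eqref{p1}, in the original variables, with width $L$ and weight $w(x/L)^2$. After scaling, its last term is $O(\varepsilon^{3/2})$. We get $\iint w^2\cR\le CA_L$.

Let us return to the original variables. As $\omega\le C\sum_LL^{-2}w(x/L)^21_{t\le L^2}$, we have $\cS(T)\le C\sum_LLA_L$. With $P(x)=\int_0^xr(y,t_0)dy$ we have $r(t_0)=P_x$, and hence
\[
LA_L\le CL^{-2}\int w(x/L)^2P^2dx+M(M/L)^{1/40}.
\]
The sum of the first terms is at most $C\int P^2/(x^2+t_0)\,dx$. Write $r(t_0)=r^1+r^2$ with $\|r^1\|^2+\|r^2\|_{L^1}\le CE(t_0)$. Hardy's inequality bounds the last integral by $CE(t_0)+CE(t_0)^2/\sqrt{t_0}\le CE(t_0)$. The second terms form a geometric series, and the lemma follows.
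\end{proof}

\begin{proposition}\label{trap}
There is $\varepsilon_0=\varepsilon_0(\gamma,\kappa,\theta_\pm)>0$ such that every solution on $[t_0,\infty)$ with
\[
1+E(t_0)\le\varepsilon_0\sqrt{t_0},\qquad\theta(\cdot,t_0)\ge\theta_+/4
\]
satisfies $\sup_T\cE(T)\le C(1+E(t_0))$.
\end{proposition}
\begin{proof}
Under the hypotheses of Lemma \ref{local}, that lemma, Lemma \ref{cold} and \eqref{EI} give
\[
\cE(T)+\cS(T)\le C_3(1+E(t_0))+C_3M(M/\sqrt{t_0})^{1/40}
\]
with some $C_3\ge1$. Take $M=4C_3(1+E(t_0))$. If $\varepsilon_0$ is small, then $M\le\sqrt{t_0}/C_1$ and the right-hand side is at most $M/2$. We conclude by continuity in $T$.
\end{proof}

\section{Scaling limit}\label{lim}
Let the global solution start at $t=0$. We rescale it as in \eqref{scaled} along a sequence $\nu\to0$, and pass to subsequences without notice. The superscript $\nu$ is dropped when no limit is involved. Put $\Omega=\R\times[0,\delta)$. The purpose of this section is to prove the following.

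\begin{proposition}\label{o}
Along a subsequence, the entropy $E^\nu(t)$ of the rescaled solution relative to $\Theta(\cdot,t)$ tends to zero for a.e. $t\in(0,\delta)$.
\end{proposition}

Let $\bar\eta$ be defined like $\eta$ with $\bar\Theta(x)$ in place of $\Theta$. For two reference temperatures $\Theta_1,\Theta_2\in[\theta_+,\theta_-]$ the corresponding densities satisfy $\eta_1\le C\eta_2+C|\Theta_1-\Theta_2|^2$. Thus Proposition \ref{growth}, \eqref{elem}, \eqref{p2} and Lemma \ref{cold} give, on $[0,2\delta]$ and uniformly in $\nu$,
\begin{equation}\label{unif}
\sup_t\int\bar\eta+\iint d_0\le C,\qquad\int_t^{t+\nu}\!\!\int\Phi(p)\le C\nu,\qquad\iint G|j|\le\frac C\Lambda .
\end{equation}
The last bound holds for all small $\theta_*$ with the same $C$. By \eqref{elem}, $j$ is bounded in $L^1+L^2$.

\begin{lemma}\label{comp}
The functions $u^2,\theta,z,p,\lambda$ are equi-integrable on bounded sets, and $s^\nu$ converges in $L^1_{loc}$ to a function $s$. For $f=u,z,\lambda,\theta,p$ and every $R>0$,
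\begin{equation}\label{trans}
\lim_{h\to0}\limsup_{\nu\to0}\sup_{0\le b,\tau\le h}\int_0^\delta\!\!\int_{-R}^R|f(x+b,t+\nu\tau)-f(x,t)|=0 .
\end{equation}
Moreover $vp_h\le H_h+\theta+\theta_h$, where $H_h\ge0$ and $\lim_{h\to0}\limsup_{\nu\to0}\iint H_h=0$.
\end{lemma}
\begin{proof}
A tilde now indicates the value at $x+b$, where $|b|\le1$. At times when $\int d_0\le k$, the inequalities $|z_x|\le C\sqrt{vd_0}$ and $|u_x|\le\sqrt{v\theta d_0}$ give
\begin{equation}\label{kcalm}
\|z\|_\infty+\|u\|_\infty\le C_k,\qquad\|z-\tilde z\|^2+\|u-\tilde u\|^2\le C_k|b| .
\end{equation}
The other times have measure at most $C/k$, and there we use $\int\bar\eta\le C$. Hence $u^2,\theta,z$ are equi-integrable on bounded sets. Also, as $b\to0$ and uniformly in $\nu$, the differences $u-\tilde u$ and $\theta^{1/2}-\tilde\theta^{1/2}$ tend to zero in $L^2$, and $z-\tilde z$ tends to zero in $L^1_{loc}$.

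Divide the time axis into intervals of length $\nu$. Denote by $\hat f$ the mean and by $[f]$ the increment of $f$ over such an interval. By \eqref{scaled}, $(\hat p-\nu[\lambda])_x=-[u]$, so \eqref{unif} implies $|\hat p-\nu[\lambda]|\le C$. Since $\nu|\lambda_t|\le\sqrt{pd_0}$, the oscillation of $\lambda$ over the interval is at most $(\hat p\hat d_0)^{1/2}$. It follows that $\hat p\le C+\nu^2\hat d_0$.

Consider the set where $|x|<R$ and the mean of $d_0+|\lambda|$ exceeds $k$. Its measure is at most $C_R/k$, so the integral of $p$ over it is at most $C_R/k+C\nu^2$. On the rest of $\{|x|<R\}$ we have $|\lambda|\le C_k$ and $p\le C_k\theta$. Thus $p$ is equi-integrable. So is $\lambda$, because $|\lambda|\le|z|+\log_+p+\log_+v$.

Next we use \eqref{vir} with $w=1$ and width $hL$, in the setting of Proposition \ref{growth}. After scaling, the reference temperature is $\Theta(\cdot,1+t)$, and for fixed $h\le 1$ we obtain
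\[
\iint(1-p)(\phi-\phi_h)=\iint u(u-u_h)+O(\nu).
\]
Replacing $\phi-\phi_h$ by $v-v_h$ causes an error $O(h)$, uniformly in $\nu$. Symmetrization gives
\[
2\int(1-p)(v-v_h)=\int_{\R^2}\rho_h(b)\big\{A^2-(\theta^{1/2}-\tilde\theta^{1/2})^2\big\}db\,dx,
\]
where
\[
A^2=\big(\sqrt{p\tilde v}-\sqrt{\tilde pv}\big)^2=4(\theta\tilde\theta)^{1/2}\sinh^2\Big(\frac{z-\tilde z}4+\frac{\tilde\lambda-\lambda}2\Big).
\]
So $H_h=\int\rho_h(b)A^2db$ has the stated properties. The last formula then shows that $\lambda-\tilde\lambda$ becomes small in measure with respect to $\rho_h(b)\,db\,dx\,dt$. By equi-integrability, $f-f_h\to0$ in $L^1_{loc}$ for $f=u,z,\lambda$, as $\nu\to0$ and then $h\to0$.

For fixed $h$, the derivatives $\partial_ts_h$, $\nu\partial_tu_h$ and $\nu\partial_t\lambda_h$ are bounded in $L^1_{loc}$ by \eqref{ent} and \eqref{scaled}. This gives the compactness of $s^\nu$, and \eqref{trans} for $u,\lambda,z$. For $\theta$ and $p$ it follows by equi-integrability.
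\end{proof}

To describe oscillations on the time scale $\nu$ we use a Young measure with values in a function space, as in \cite{AM}. Regard $t$ as a random variable, uniformly distributed on $(0,\delta)$. With it we associate the fields $(u,z,\lambda,\theta,p)(x,t+\nu\tau)$, as elements of $L^1_{loc}(\R_x\times[0,\infty)_\tau)$. We also associate the measures with densities $v(x,t+\nu\tau)$ and $d_0(x,t+\nu\tau)$, in the vague topology. By \eqref{unif}, \eqref{trans} and the Kolmogorov-Riesz criterion, the joint laws are tight. By the theorems of Prokhorov and Skorokhod we may assume that all these objects, together with $t$, converge almost surely.

We denote the limit fields by $u,z,\lambda$, $\theta=e^z$, $v=e^\lambda$, $p=\theta/v$. The limit measures are written $v+\mathfrak v$ and $\mathfrak d$, where $\mathfrak v\ge0$ by Fatou's lemma. Almost surely the following hold.
\begin{enumerate}
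\item[(a)] $\lambda+cz=s(x,t)$ is independent of $\tau$. Thus $p=\theta^{c_p}e^{-s}$.
\item[(b)] $u_\tau+p_x=0$ and $(v+\mathfrak v)_\tau=u_x$.
\item[(c)] For a.e. $\tau$ we have $\int\bar\eta\le C$, and $u,z$ are locally bounded in $x$.
\item[(d)] $\lambda_\tau\in L^1_{loc}$ and $\lambda_\tau^2/p\le\mathfrak d$. On open sets where $\mathfrak v=0$ we have $v^\nu\to v$ in $L^1_{loc}$, $z_x\in L^1_{loc}$, and $d_\infty:=\kappa z_x^2/v+\lambda_\tau^2/p\le\mathfrak d$.
\end{enumerate}
Indeed, (a) follows from the strong convergence of $s^\nu$, and (b) from \eqref{scaled}. Fatou's lemma and the local version of \eqref{kcalm} give (c). As to (d), the convergence of $v^\nu$ follows from Scheff\'e's lemma. The quotients $\lambda^\nu_\tau/\sqrt{p^\nu}$ and $z_x^\nu/\sqrt{v^\nu}$ are bounded in $L^2_{loc}$, and their denominators converge strongly in $L^2_{loc}$. This identifies their weak limits, and the inequalities follow by lower semicontinuity.

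A shift in $\tau$ amounts to a shift of $t$ by $O(\nu)$. Hence the law of the limit, conditioned on $t$, is stationary in $\tau$. We write $\av f(x,t)$ for the conditional expectation of $\int_0^1f\,d\tau$. Then $z^\nu$ converges weakly to $\av z$ in $L^1_{loc}(\Omega)$. Let $\Delta(t)$ be the conditional expectation of the mass of $\mathfrak d+\Phi(p)$ on $\R\times(0,1)$. By \eqref{unif}, $\Delta\in L^1(0,\delta)$. By (b) and stationarity $\av p$ is independent of $x$, and $\Phi(\av p)\le\av{\Phi(p)}$ is integrable. Therefore
\begin{equation}\label{mean}
\av p=1,\qquad\av{\theta^{c_p}}=e^s .
\end{equation}

\begin{lemma}\label{reg}
Almost surely $\mathfrak v=0$. For a.e. $t$ the function $s(\cdot,t)$ is bounded and locally absolutely continuous, $\av{p\theta}$ is locally integrable, and
\[
\int|s_x-c_p\av z_x|\le C(1+\Delta(t)).
\]
\end{lemma}
\begin{proof}
{\it Step 1.} Fix one realization and $R>0$. By (c) there is $k$ such that the set $\mathcal T$ of $\tau\in(0,1)$ with $|u|+|z|\le k$ on $[-R,R]$ has positive measure. By (b) and (c), $\int_0^1p\,d\tau$ is bounded on $[-R,R]$. By (a), so is $e^{-s}$. With $g=p/(1+p)$ we thus have
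\[
n(x):=\int_{\mathcal T}g\,d\tau\asymp e^{-s(x,t)}\qquad\mbox{on }[-R,R],
\]
where the constants depend on $R$ and on the realization.

From $p_\tau=-\gamma p\lambda_\tau$ we get $|g_\tau|\le\gamma|\lambda_\tau|/\sqrt p$. So $m(x)=1+\int_0^1|g_\tau|d\tau$ belongs to $L^2(-R,R)$ by (d). For a.e. $x<y$, the mean $\bar u$ of $u$ over $(x,y)$ satisfies $(y-x)\bar u_\tau=p(x)-p(y)$. Integrating by parts in $\tau$, we find
\[
\begin{split}
\int_0^1\frac{(p(x)-p(y))(g(x)-g(y))}{1+\bar u^2}d\tau&=(y-x)\int_0^1(\arctan\bar u)_\tau(g(x)-g(y))d\tau\\
&\le C(y-x)(m(x)+m(y)).
\end{split}
\]
The numerator on the left is at least $(g(x)-g(y))^2$. Hence
\[
|n(x)-n(y)|^2\le C_k|x-y|(m(x)+m(y)).
\]
The mean square oscillation of $n$ over an interval $J$ is thus $O(|J|^{1/2})$. By Campanato's criterion, $n$ has a continuous representative.

Let $O$ be the open set of points near which $s(\cdot,t)$ is essentially bounded. It depends only on $t$. We have shown that $O$ is not empty, and that $s\to+\infty$ as $x$ approaches any point outside $O$.

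{\it Step 2.} For $k>0$, Lemma \ref{comp} gives
\[
(v^\nu-k)_+p^\nu_h\le H_h+(\theta^\nu+\theta^\nu_h)1_{v^\nu>k}.
\]
By equi-integrability the last term tends to zero in $L^1_{loc}$ as $k\to\infty$, uniformly in $\nu$. The factor $(v^\nu-k)_+$ is bounded in $L^\infty_\tau L^1_{loc}$ and converges vaguely to $(v-k)_++\mathfrak v$. The factor $p_h^\nu$ converges locally in $L^1_\tau C_x$. By Fatou's lemma, the expectation of $\int_{(-R,R)\times(0,1)}p_h\,d\mathfrak v$ tends to zero as $h\to0$.

Now $\mathfrak v$ has the form $\mathfrak v_\tau(dx)d\tau$. By (a) and (c), for a.e. $\tau$ we have $\liminf_{h\to0}p_h>0$ at every point of $O$. Another use of Fatou's lemma, and stationarity, show that $\mathfrak v=0$ on $O\times(0,\infty)$.

{\it Step 3.} Let $J\Subset O$ be an interval with $|J|\le1$, and let $f=\theta^{c_p/2}=e^{s/2}\sqrt p$. By (d), $|f_x|\le Ce^{s/2}\sqrt{\theta d_\infty}$. As $\int_J\theta\le C$,
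\begin{equation}\label{oscf}
\osc_Jf\le C\sup_Je^{s/2}\Big(\int_Jd_\infty\Big)^{1/2}.
\end{equation}
By \eqref{mean}, $\av{f^2}^{1/2}=e^{s/2}$. The triangle inequality then gives
\[
\osc_Je^{s/2}\le C\sup_Je^{s/2}\Big(\int_J\av{d_\infty}\Big)^{1/2}.
\]
Thus $\osc_Js\le1$ whenever $\int_J\av{d_\infty}\le a_2$, with a constant $a_2>0$ independent of $t$. Call such an interval short. Since $\int_O\av{d_\infty}\le\Delta<\infty$, the function $s$ stays bounded near any finite endpoint of a component of $O$. By Step 1 there is no such endpoint. Hence $O=\R$ and $\mathfrak v=0$. All but finitely many of the intervals $J=[i,i+1]$, $i\in\mathbb Z$, are short, and $\int_J|s|\le C$. So $s(\cdot,t)$ is bounded.

On a short interval \eqref{oscf} yields
\[
\sup_Jp\le C\Big(\inf_Jp+\int_Jd_\infty\Big).
\]
Hence $\av{\sup_Jp}\le C$ and $\int_J\av{p\theta}\le C$. As $p|z_x|\le C\sqrt{p\theta d_\infty}$, we may differentiate \eqref{mean} to get $s_x=c_p\av{pz_x}$. Therefore
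\[
|s_x-c_p\av z_x|\le C\av{v(p-1)^2+d_\infty}\le C\av{(1+p)\bar\eta+d_\infty}.
\]
If $J=[i,i+1]$ is short, then $\inf_Jp\le C+C\int_J\Phi(p)$ and $\int_J\bar\eta\le C$ give
\[
\int_Jp\bar\eta\le C\int_J(\bar\eta+\Phi(p)+d_\infty).
\]
The other unit intervals can be divided into at most $C\Delta$ short ones, on each of which $\int\av{p\bar\eta}\le C$. Summation completes the proof.
\end{proof}

An entropy profile which oscillates far away could reflect sound waves back. The next lemma shows that diffusion leaves too little variation for this.

\begin{lemma}\label{var}
We have $\int_0^\delta\int_0^X|s_x|\,dx\,dt=o(\log X)$ as $X\to\infty$.
\end{lemma}
\begin{proof}
Since $|\av z_x|\le C(\av{d_\infty}^{1/2}+\av{\bar\eta+d_\infty})$, Lemma \ref{reg} gives $s_x\in(L^1+L^2)(\Omega)$. The estimate of $N_1$ in \eqref{N}, with $\Theta$ replaced by the constant $\theta_+$, shows that $\theta_+j^\nu-\kappa z^\nu_x$ is bounded in $L^1(\Omega\cap\{x>0\})$. We pass to the limit in \eqref{ent} and use Lemma \ref{reg} again. With $\beta=\kappa/(c_p\theta_+)$ we obtain, for $x>0$,
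\[
s_t-\beta s_{xx}=\partial_xf_1+f_0,\qquad s|_{t=0}=s_+:=c_p\log\theta_+
\]
in the weak sense, where $f_0,f_1$ are finite measures. Note that $s-s_+\in L^1+L^2$ there.

Let $\chi$ be smooth, with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge1$. Then $y=\chi(x-R)(s-s_+)$ solves an equation of the same form on the whole line, with zero initial value. The total mass $\epsilon_R$ of the new measures tends to zero as $R\to\infty$. On the strip $\Omega$, the operator $\partial_x(\partial_t-\beta\partial_x^2)^{-1}$ is bounded in $L^1$. The operator $\partial_x^2(\partial_t-\beta\partial_x^2)^{-1}$ is of weak type $(1,1)$, see \cite{FR}. Applying this to mollifications of the measures, we get $|\{|y_x|>\alpha\}|\le C\epsilon_R/\alpha$ for all $\alpha>0$.

We write the integral of $|s_x|$ by means of its distribution function, and split at $\alpha=1/X$ and $\alpha=1$. This gives
\[
\int_0^\delta\!\!\int_{R+1}^X|s_x|\le\delta+C\epsilon_R\log X+\iint_{|s_x|>1}|s_x| .
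\]
The last integral is finite, and $R$ is arbitrary.
\end{proof}

\begin{lemma}\label{rest}
Put $\vartheta=e^{s/c_p}$. Then $u^\nu\to0$, $z^\nu\to\log\vartheta$, and $v^\nu,\theta^\nu\to\vartheta$ in $L^1_{loc}(\Omega)$.
\end{lemma}
\begin{proof}
By Lemma \ref{var} and Fatou's lemma, a.e. $t$ satisfies
\begin{equation}\label{liminf}
\liminf_{X\to\infty}\frac1{\log X}\int_0^X|s_x|\,dx=0 .
\end{equation}
Fix such a $t$, for which Lemma \ref{reg} holds as well. Constants may depend on it. As $v\theta^c=e^s$ is bounded, we have $v\theta\le C(v+\theta)$ and $v\theta^2\le C(v+p\theta)$. Thus $u_x=v\lambda_\tau$, and on unit intervals
\[
\int_J|u_x|\le C\Big(\int_Jd_\infty\Big)^{1/2},\qquad\int_J|\theta_x|\le C\int_J(v+p\theta+d_\infty).
\]
Also $\av\theta\le\vartheta$ by \eqref{mean}. It follows that $\av{|uu_x|}$, $\av{|\theta_x|}$, $\av{|\theta s_x|}$ and $\av{|p_x|}$ are locally integrable, where $p_x=p(c_pz_x-s_x)$.

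For a.e. $x$, the functions $u$ and $v$ are then absolutely continuous in $\tau$, and (b) gives
\[
(uv)_\tau=uu_x-c_p\theta_x+\theta s_x .
\]
By stationarity, applied to bounded truncations of $uv$, the right-hand side has mean zero. Define
\[
b=1-\frac{\av\theta}\vartheta=\Big\langle1-p^{1/c_p}+\frac{p-1}{c_p}\Big\rangle,\qquad e=\tfrac12\av{u^2}+c_p\vartheta b .
\]
The function averaged in $b$ lies between $0$ and $\Phi(p)/c_p$, and it vanishes only at $p=1$. So $0\le e\in L^1(\R)$. The mean of the identity above reads $\frac12\av{u^2}_x+c_p\vartheta b_x=0$, that is,
\[
e_x=s_x\vartheta b,\qquad\mbox{whence}\quad|e_x|\le|s_x|e .
\]
Thus $\int_0^Xe\ge e(0)X\exp(-\int_0^X|s_x|)$. By \eqref{liminf} this forces $e(0)=0$, and then $e\equiv0$.

Hence $u=0$ and $p=1$ almost surely. Taking expectations, we see that $u^\nu$, $z^\nu-\lambda^\nu$ and $v^\nu-\theta^\nu$ tend to zero in $L^1_{loc}(\Omega)$. The assertion now follows from Lemma \ref{comp}.
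\end{proof}

\begin{proof}[Proof of Proposition \ref{o}]
From now on $z=\log\vartheta$ and $j=\kappa e^{-z}z_x$. By Lemma \ref{rest}, $z_x^\nu/\sqrt{v^\nu}$ converges weakly in $L^2(\Omega)$ to $e^{-z/2}z_x$. Hence $jz_x\in L^1(\Omega)$. Since $e^z+|z|$ has bounded integrals over unit intervals, for a.e. $t$ we have $z(t)\in H^1_{loc}$ and
\begin{equation}\label{zsup}
\|z(t)\|_\infty^2+\|e^{-z(t)}\|_\infty\le C\Big(1+\int jz_x\Big).
\end{equation}
In particular $j\in L^1_{loc}(\Omega)$. By \eqref{elem} and the equi-integrability of $p^\nu$, the function $(1-G(\theta^\nu))/\sqrt{v^\nu}$ converges strongly in $L^2_{loc}$. Letting $\theta_*\to0$ in the last bound of \eqref{unif}, we infer that $j^\nu\to j$ weakly in $L^1_{loc}$. Thus
\begin{equation}\label{zeq}
c_pz_t=j_x+\mathfrak m,\qquad\mathfrak m\ge jz_x,
\end{equation}
where the finite measure $\mathfrak m$ on $\Omega$ is the limit of $d_0^\nu$. Here and below the weak formulations include the initial value $\vartheta=\theta_\pm$ for $\pm x>0$.

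{\it Step 1.} We claim that $\mathfrak n:=c_p\vartheta_t-\kappa z_{xx}$ is a nonnegative measure on $\Omega$. Formally this is \eqref{zeq} multiplied by $e^z$. We justify it by discretization.

Let $\psi=\exp\circ\,T_k$, where $T_k$ is smooth, $T_k(z)=z$ for $|z|\le k$, and $T_k'$ has compact support and values in $[0,1]$. Let $\Psi'=\psi$ and $\Psi(0)=1$. Put $x_i=ih$. Let $e_i$ be the piecewise linear hat function at $x_i$, let $z_i=h^{-1}\int ze_i$, and let $j_i$ be the mean of $j$ over $(x_i,x_{i+1})$. By \eqref{zeq}, $z_i$ is of bounded variation and the singular part of its derivative is nonnegative. Therefore
\[
hc_p\frac d{dt}\Psi(z_i)\ge\psi(z_i)\Big(j_i-j_{i-1}+\int e_ijz_x\Big).
\]
We multiply by $\varphi(x_i,t)$, where $\varphi\ge0$ is a test function, sum by parts and let $h\to0$. For a.e. $t$ the sums converge to the corresponding integrals, since $z(t)\in H^1_{loc}$. Dominated convergence in $t$ applies once we know that
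\begin{equation}\label{dom}
|j_i|\,|\psi(z_{i+1})-\psi(z_i)|\le C_k\int_{J_i}jz_x,\qquad J_i=[x_{i-1},x_{i+2}].
\end{equation}

To see this let $\alpha=\osc_{J_i}e^{-z/2}$, so that $\alpha^2\le Ch\int_{J_i}jz_x$. If the left-hand side of \eqref{dom} is not zero, then $|z|\le C_k$ at some point of $J_i$. Since $j=-\kappa(e^{-z})_x$, we then have $h|j_i|\le C_k\alpha(1+\alpha)$. Moreover $|\psi(z_{i+1})-\psi(z_i)|\le C_k\min\{\alpha,1\}$, and \eqref{dom} follows. We obtain
\[
c_p\Psi(z)_t\ge(\psi(z)j)_x+(\psi-\psi')(z)\,jz_x\ge(\psi(z)j)_x .
\]
As $|\Psi(z)|\le1+|z|+e^z$ and $|\psi(z)j|\le|j|+\kappa|z_x|$, the claim follows as $k\to\infty$.

{\it Step 2.} The entropy $\bar E^\nu=\int\bar\eta^\nu$ obeys
\[
\bar E^\nu(t)=\bar E^\nu(0)+\int_0^t\!\!\int(\bar\Theta_xj^\nu-\bar\Theta d_0^\nu).
\]
The limit density $\bar\eta^0=c_p\bar\Theta\Phi(\vartheta/\bar\Theta)$ satisfies
\[
\partial_t\bar\eta^0=(\kappa z_x-\bar\Theta j)_x+\bar\Theta_xj-\bar\Theta\mathfrak m+\mathfrak n .
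\]
The flux belongs to $(L^1+L^2)(\Omega)$, so we may integrate over $\R$ with the help of cut-off functions. Let $\bar E^0=\int\bar\eta^0$. By \eqref{IC}, $\bar E^\nu(0)$ converges to the value of this functional at the initial step function. Comparing the two identities, we get for a.e. $t$
\[
\limsup_{\nu\to0}\bar E^\nu(t)\le\bar E^0(t)-\mathfrak n(\R\times[0,t]).
\]
By Lemma \ref{rest} and Fatou's lemma, $\liminf\bar E^\nu(t)\ge\bar E^0(t)$. Therefore $\mathfrak n=0$, and $\bar E^\nu(t)\to\bar E^0(t)$ for a.e. $t$.

{\it Step 3.} Both $\vartheta$ and $\Theta$ now solve the equation in \eqref{wave} with the same initial value, and we use the classical uniqueness argument for nonlinear diffusion. The function $y=\int_0^t(z-Z)\,dt$ satisfies $\kappa y_{xx}=c_p(\vartheta-\Theta)$. Hence
\[
c_p\iint(\vartheta-\Theta)_h(z-Z)_h=-\frac\kappa2\|\partial_xy_h(\delta)\|^2\le0 .
\]
We have $\vartheta-\Theta\in L^\infty(0,\delta;L^1+L^2)$, and $z-Z\in L^1(0,\delta;L^2\cap L^\infty)$ by \eqref{zsup}. So we may let $h\to0$, which gives $\vartheta=\Theta$.

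Finally, $E^\nu(t)-\bar E^\nu(t)$ equals $\int(\bar\Theta-\Theta(t))s^\nu(t)$ plus a term independent of $\nu$. By Step 2, for a.e. $t$ the quantity $E^\nu(t)$ thus converges to $c_p\int\Theta\Phi(\vartheta/\Theta)=0$.
\end{proof}

\section{Proof of main theorem}\label{fin}
The solution is global by Proposition \ref{growth}. It remains to find the instant at which Proposition \ref{trap} applies. Take $\theta_*=\theta_+/4$, and let $D^\nu(t)$ be the dissipation of the rescaled solution relative to $\Theta(\cdot,t)$. By \eqref{elem} and \eqref{unif},
\[
\int_{\delta/2}^\delta D^\nu dt\le C .
\]
By Fatou's lemma and Proposition \ref{o}, there are $\bar t\in(\delta/2,\delta)$ and a subsequence along which $D^\nu(\bar t)$ is bounded and $E^\nu(\bar t)\to0$. In the original variables this means that, for $t_0=\bar t/\nu^2$,
\[
\frac{1+E(t_0)}{\sqrt{t_0}}\to0,\qquad E(t_0)D(t_0)\to0 .
\]
We fix $\nu$ so small that $t_0\ge1$ and these quantities are less than $\varepsilon_0$ and $a_1$, respectively. Lemma \ref{calm} gives $\theta(\cdot,t_0)\ge\theta_+/2$. By Proposition \ref{trap}, $\cE$ is bounded on $[t_0,\infty)$. Proposition \ref{point} then yields the bounds for $t\ge t_0$ and the convergence. On $[0,t_0]$ the bounds are part of the definition of a solution. This proves Theorem \ref{main}. \hfill$\Box$

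\end{document}
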